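\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathscr C}
\newcommand{\cL}{\mathscr L}
\newcommand{\db}{\overline\partial}
\newcommand{\ddb}{i\partial\overline\partial}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\begin{document}
\title[Szeg\H{o} kernel asymptotics for arbitrary volume forms]
{Szeg\H{o} kernel asymptotics on non-compact CR manifolds with arbitrary volume forms}
\author{Claude}
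\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a complete strictly pseudoconvex CR manifold with transversal CR $\R$-action and Ricci curvature bounded below. For an arbitrary volume form, we show that the Szeg\H{o} kernel has the Boutet de Monvel--Sj\"ostrand expansion at a point if and only if some square integrable CR function is smooth and non-zero there. The expansion holds everywhere if the volume grows at most exponentially. The curvature and growth conditions are optimal. We also prove versions without group action, for level sets in complete K\"ahler manifolds and for all coverings of compact manifolds of dimension at least five.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a CR manifold of dimension $2n+1$, $n\geq1$, with a smooth positive volume form $dv$. Let $H^2(X)$ be the space of CR functions in $L^2(X,dv)$, let $S$ be the orthogonal projection onto it, and let $S(x,y)$ be the Szeg\H{o} kernel, that is, the distribution kernel of $S$. Boutet de Monvel and Sj\"ostrand \cite{BS76} proved that $S$ is a Fourier integral operator with complex phase when $X$ bounds a relatively compact strictly pseudoconvex domain.

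On a non-compact manifold the answer depends on the behaviour at infinity. Hsiao \cite{Hsi10} obtained the expansion under a closed range hypothesis, and Hsiao and Marinescu \cite{HM17} localized that hypothesis. Hsiao, Marinescu and Wang \cite[Theorem 1.2]{HMW} proved the expansion for manifolds with a transversal CR $\R$-action under geometric assumptions: the Levi metric is complete, its Ricci curvature is bounded below, and $dv$ is invariant and at most a constant times the Levi volume form. For circle bundles with the Levi volume form, Ebenfelt, Xiao and Xu \cite{EXX} recently obtained the expansion on the diagonal, assuming the Ricci bound and the existence of some complete K\"ahler metric on the base. For Bergman kernels on non-compact manifolds see \cite{MM07,HM14,ILMM}, and for their localization on unbounded domains see \cite{HHL}.

These results give sufficient conditions. In this paper we remove all assumptions on $dv$ from the theorem of \cite{HMW} and find the exact set on which the expansion holds. We then treat manifolds without any group action.

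All our CR manifolds are real hypersurfaces in complex manifolds; in the theorems below this is automatic. A neighbourhood of a strictly pseudoconvex point $p$ can then be identified with a piece of the boundary of a bounded strictly convex domain $\Omega\subset\C^{n+1}$. Let $S_\Omega$ be the Szeg\H{o} projection of $\partial\Omega$ for a volume form equal to $dv$ near $p$. We call $p$ \emph{regular} if $S(x,y)-S_\Omega(x,y)$ is smooth near $(p,p)$. Let $\omega_0$ be a contact form with positive Levi form near $p$. By \cite{BS76}, on a neighbourhood $D$ of a regular point we have, modulo a smooth kernel,
\begin{equation}\label{e-exp}
S(x,y)\equiv\int_0^\infty e^{it\varphi(x,y)}a(x,y,t)\,dt,
\end{equation}
where $\varphi\in\cC^\infty(D\times D)$, $a\sim\sum_{j\geq0}a_j(x,y)t^{n-j}$ is a classical symbol, and
\begin{equation}\label{e-phase}
\begin{split}
&\operatorname{Im}\varphi\geq0,\qquad \varphi(x,y)=0\iff x=y,\qquad\varphi(x,y)=-\overline{\varphi(y,x)},\\
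&d_x\varphi|_{x=y}=-d_y\varphi|_{x=y}=\omega_0,\qquad
a_0(x,x)\,dv=\frac{|\omega_0\wedge(d\omega_0)^n|}{(2\pi)^{n+1}\,n!}.
\end{split}
\end{equation}
We call $p$ a \emph{base point} if every $f\in H^2(X)$ that is smooth near $p$ vanishes at $p$.

Our main result concerns the following setting.

\begin{ass}\label{as1}
$(X,HX,J)$ is a connected CR manifold of dimension $2n+1$, $n\geq1$, with a transversal CR $\R$-action $(s,x)\mapsto s\circ x$ generated by $T$. The $1$-form $\omega_0$ with kernel $HX$ and $\omega_0(T)=1$ satisfies $d\omega_0(\cdot,J\cdot)\geq0$ on $HX$.
\end{ass}

An invariant volume form $dv_0$ has a transversal Ricci form $\Ric(dv_0)$; see Section \ref{s-cyl}. If $X$ is strictly pseudoconvex, we denote the Levi metric by $g_\cL=d\omega_0(\cdot,J\cdot)+\omega_0^2$ and its volume form by $dv_\cL$. We put $\Ric_\cL=\Ric(dv_\cL)$, which is the form $\sqrt{-1}R^{K_X^*}_\cL$ of \cite{HMW}. Fix $x_0\in X$, let $B(x_0,R)$ be the ball for $g_\cL$, and set
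\[
E_R=\{s\circ x;\ x\in B(x_0,R),\ |s|\leq e^R\}.
\]

\begin{thm}\label{t-main}
Let $X$ be strictly pseudoconvex and satisfy Assumption \ref{as1}. Suppose that $g_\cL$ is complete and that $\Ric_\cL\geq-C\,d\omega_0$ for some $C>0$. Let $dv$ be any smooth positive volume form on $X$.
\begin{enumerate}
\item For $p\in X$ the following are equivalent:
\begin{enumerate}
\item $p$ is regular;
\item $S$ has an expansion \eqref{e-exp}, \eqref{e-phase} near $p$;
\item $p$ is not a base point.
\end{enumerate}
Moreover, $S(x,y)$ is smooth near $(p',p)$ for any two distinct regular points $p,p'$.
\item Every point of $X$ is regular if, for some $C>0$,
\begin{equation}\label{e-growth}
\int_{E_R}dv\leq Ce^{CR}\quad\text{for all }R>0.
\end{equation}
\end{enumerate}
\end{thm}

For invariant $dv$, condition \eqref{e-growth} says that the volume of balls grows at most exponentially. It always holds for $dv_\cL$ (Lemma \ref{l-cyl}), so part (2) contains \cite[Theorem 1.2]{HMW}.

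\begin{rem}\label{r-sharp}
Theorem \ref{t-main} is sharp in the following respects.
\begin{itemize}
\item No faster rate is allowed in \eqref{e-growth} (Example \ref{ex-growth}).
\item Both parts fail, even for $dv=dv_\cL$, if the Ricci curvature may tend to $-\infty$, however slowly. Both parts also fail without completeness (Example \ref{ex-ricci}).
\item The base points can form a non-empty proper subset (Example \ref{ex-base}).
\item The $\R$-action generated by the Reeb field cannot be replaced by bounds on curvature and torsion (Example \ref{ex-torsion}).
\end{itemize}
\end{rem}

The action can, however, be replaced by a condition on an ambient manifold. We shall deduce Theorem \ref{t-main} from the next result.

\begin{thm}\label{t-level}
Let $(Y,\omega)$ be a connected complete K\"ahler manifold of dimension $n+1\geq2$ with Ricci curvature bounded below. Let $d$ be the distance from a fixed point. Let $\rho\in\cC^\infty(Y,\R)$ have $0$ as a regular value and satisfy
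\[
\ddb\rho\geq\omega,\qquad |d\rho|\leq Ce^{Cd}.
\]
Then part (1) of Theorem \ref{t-main} holds on $X=\{\rho=0\}$ for every smooth positive volume form $dv$. If $\int_{X\cap\{d<R\}}dv\leq Ce^{CR}$ for all $R>0$, then every point is regular.
\end{thm}

Coverings were treated in \cite[Example 5.3]{HMW} in the presence of an $\R$-action. Square integrable holomorphic functions on coverings of strictly pseudoconvex domains were constructed by Gromov, Henkin and Shubin \cite{GHS} and by Brudnyi \cite{Bru}. For the Szeg\H{o} kernel we obtain:

\begin{thm}\label{t-cover}
Let $\pi:X\to X_0$ be any connected covering of a compact strictly pseudoconvex CR manifold of dimension at least $5$. Then part (1) of Theorem \ref{t-main} holds on $X$ for every smooth positive volume form $dv$. If $dv\leq\pi^*dv_0$ for a volume form $dv_0$ on $X_0$, then every point is regular.
\end{thm}

This is false in dimension three; see the end of Example \ref{ex-ricci}. When the Levi metric is incomplete or degenerate we still have a sufficient condition. It covers the hypotheses of \cite[Theorem 1]{EXX}, and is a CR counterpart of the results of \cite{HM14} on semipositive line bundles.

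\begin{thm}\label{t-weak}
Let $X$ satisfy Assumption \ref{as1}. Suppose that there is a closed real $(1,1)$-form $\Theta$, with $i_T\Theta=0$, such that $\Theta(\cdot,J\cdot)+\omega_0^2$ is a complete Riemannian metric. Suppose also that $dv\leq dv_0$ for an invariant volume form with $\Ric(dv_0)\geq-C\,d\omega_0$. Then every strictly pseudoconvex point is regular.
\end{thm}

Theorem \ref{t-main} has the following consequence for complex manifolds; compare \cite[Theorem 6.1.1]{MM07} and \cite[Theorem 1.3]{HMW}.

\begin{cor}\label{c-berg}
Let $(M,\omega)$ be a connected complete K\"ahler manifold of dimension $n$ with Ricci curvature bounded below, and let $(L,h)$ be a Hermitian holomorphic line bundle with $iR^L=\omega$. Let $dv_M$ be any smooth positive volume form, and let $B_k$ be the Bergman kernel function of the $L^2(dv_M)$ holomorphic sections of $L^k$. Then
\[
B_k\sim\sum_{j\geq0}b_jk^{n-j},\qquad b_0\,dv_M=\frac{\omega^n}{(2\pi)^nn!},
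\]
holds in the $\cC^\infty$ topology near $z\in M$ if and only if $B_k(z)\neq0$ for one value of $k$. The expansion holds near every point if the $dv_M$-volume of balls grows at most exponentially.
\end{cor}

The proofs rest on a criterion valid on every real hypersurface (Theorem \ref{t-crit}): a point is regular if and only if certain local peak functions can be approximated to infinite order by elements of $H^2(X)$. In Theorems \ref{t-main}, \ref{t-level} and \ref{t-cover} we approximate them \emph{uniformly} by bounded CR functions. Multiplying by a single $f\in H^2(X)$ with $f(p)\neq0$ then verifies the criterion, whatever $dv$ is.

Several ingredients come from earlier work. The comparison of the Szeg\H{o} and Cauchy--Leray kernels is due to Kerzman and Stein \cite{KS78}. The passage from a local estimate to the kernel is close to \cite{HM17,HHL}. The peak functions are constructed as in Tian \cite{Tia90}. An Agmon estimate was combined with the Li--Schoen inequality by Berger, Dall'Ara and Son \cite{BDS}.

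\section{Preliminaries}

The letters $C,c$ denote positive constants that may change from line to line. We write $\|\cdot\|$ for the norm of $L^2(X,dv)$, and $\|\cdot\|_{-m}$ for the Sobolev norm of order $-m$ on a fixed compact set. The notation $A\equiv B$ means that $A-B$ has a smooth kernel. Lebesgue measure is $d\lambda$. For a volume form $dV=e^hd\lambda$ on a complex manifold we set $\Ric(dV)=-\ddb h$. A K\"ahler form $\omega$ is identified with the metric $\omega(\cdot,J\cdot)$.

\subsection{The local model}\label{s-model}

Let $p$ be a strictly pseudoconvex point of a real hypersurface $X\subset Y$, and let $\rho$ be a defining function that is strictly plurisubharmonic at $p$. Choose holomorphic coordinates $(z_0,\dots,z_n)$ centred at $p$ in which the second order Taylor polynomial $Q$ of $\rho$ is $2\re z_0$ plus a positive definite Hermitian form. Let $\vartheta$ be a cut-off function equal to $1$ near $0$. For small $\varepsilon$, the function $r=Q+\vartheta(z/\varepsilon)(\rho-Q)$ is uniformly strictly convex on $\C^{n+1}$, and it equals $\rho$ near the closure of a ball $U$ centred at $p$. Put $\Omega=\{r<0\}$ and $D=X\cap U=\partial\Omega\cap U$. We give $\partial\Omega$ a volume form equal to $dv$ on $D$. Define
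\[
\Psi(z,\zeta)=\sum_{j=0}^n\frac{\partial r}{\partial\zeta_j}(\zeta)(\zeta_j-z_j).
\]
Convexity gives
\begin{equation}\label{e-convex}
2\re\Psi(z,\zeta)+r(z)\geq c|z-\zeta|^2,\qquad z\in\C^{n+1},\ \zeta\in\partial\Omega.
\end{equation}
We use two classical results.

\begin{thm}[\cite{BS76}, \cite{Koh86}, {\cite[Part I]{Hsi10}}]\label{t-bs}
There is an operator $E$ on $\partial\Omega$, from $(0,1)$-forms to functions, such that $I-S_\Omega=E\db_b$. Both $S_\Omega$ and $E$ are pseudodifferential operators of order $0$ and type $(\frac12,\frac12)$. Near $(p,p)$, $S_\Omega$ agrees modulo a smooth kernel with the microlocal Szeg\H{o} projector. The latter is defined on every strictly pseudoconvex coordinate patch, has the form \eqref{e-exp}, \eqref{e-phase}, and modulo smooth kernels depends only on the CR structure and the volume form.
\end{thm}

In particular, $S_\Omega$ and $E$ are bounded on all Sobolev spaces, their kernels are smooth off the diagonal, and regularity does not depend on the choice of $\Omega$. If $S$ is smooth off the diagonal on a coordinate patch consisting of regular points, then \eqref{e-exp} holds on the whole patch, as in the formulation of \cite{HMW}.

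\begin{thm}[\cite{KS78}, \cite{LS14}]\label{t-leray}
Let $d\mu=(2\pi i)^{-n-1}\partial r\wedge(\db\partial r)^n$ on $\partial\Omega$. The Cauchy--Leray integral
\[
\mathcal Ch(z)=\int_{\partial\Omega}\Psi(z,\zeta)^{-n-1}h(\zeta)\,d\mu(\zeta),\qquad z\in\Omega,
\]
maps $L^2(\partial\Omega)$ boundedly into the Hardy space of $\Omega$. Taking boundary values, we have $\mathcal CS_\Omega=S_\Omega$.
\end{thm}

\subsection{The $\R$-action and the cylinder over $X$}\label{s-cyl}

Let $X$ satisfy Assumption \ref{as1}. By \cite{BRT}, there are local coordinates $(z,s)\in\C^n\times\R$ and a real function $\phi(z)$ such that $T=\partial_s$ and $T^{1,0}X$ is spanned by the fields $\partial_{z_j}+i\phi_{z_j}\partial_s$. Then
\[
\omega_0=ds-i\partial\phi+i\db\phi,\qquad d\omega_0=2\,\ddb\phi .
\]
For an invariant volume form $dv_0=e^{h(z)}d\lambda(z)\,ds$ we set $\Ric(dv_0)=-\ddb h$.

Let $Y=X\times(0,\infty)$, with last coordinate $\tau$. We extend $J$ to $Y$ by $JT=\partial_\tau$. This is a complex structure, with holomorphic coordinates $z$ and $w=s+i(\phi(z)+\tau)$. We have $\partial\tau=\frac12(d\tau-i\omega_0)$, hence
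\begin{equation}\label{e-kappa}
\ddb\kappa(\tau)=\tfrac12\big(-\kappa'\,d\omega_0+\kappa''\,\omega_0\wedge d\tau\big)
\end{equation}
for every function $\kappa$. Put $\rho=2(1-\tau-\log\tau)$ and identify $X$ with $\{\rho=0\}=X\times\{1\}$. Then
\begin{equation}\label{e-cyl}
\ddb\rho=(1+\tau^{-1})\,d\omega_0+\tau^{-2}\,\omega_0\wedge d\tau.
\end{equation}

\begin{lemma}\label{l-cyl}
Under the hypotheses of Theorem \ref{t-main}, $(Y,\omega=\ddb\rho,\rho)$ satisfies the hypotheses of Theorem \ref{t-level}. If $d$ is the distance in $Y$ from $x_0$, then $X\cap\{d<R\}\subset E_R$. An invariant volume form satisfies \eqref{e-growth} if and only if the volume of $B(x_0,R)$ grows at most exponentially, and $dv_\cL$ does so.
\end{lemma}

\begin{proof}
The metric is $(1+\tau^{-1})g_H+\tau^{-2}(\omega_0^2+d\tau^2)$, where $g_H=d\omega_0(\cdot,J\cdot)$. Thus $|d\log\tau|=1$. Along a curve of finite length $\log\tau$ is bounded, so the curve has finite length for $g_\cL+d\tau^2$. Hence $\omega$ is complete. Also $|d\rho|=2(1+\tau)\leq4e^d$.

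The volume form of $\omega$ is $e^{\kappa(\tau)}dv_\cL\,d\tau$, with $\kappa=n\log(1+\tau)-(n+2)\log\tau$. By \eqref{e-kappa}, $\ddb\kappa\leq\frac{n+2}2\omega$. Therefore
\[
\Ric(\omega)=\Ric_\cL-\ddb\kappa\geq-\big(C+\tfrac{n+2}2\big)\omega.
\]

Join $x_0$ to $x\in X$ by a curve in $Y$ of length less than $R$. Along it $\tau\leq e^{R/2}$. Its projection $\gamma$ to $X$ has $g_H$-length less than $R$, and $\int_\gamma|\omega_0|\leq Re^{R/2}\leq e^R$. Put $s(u)=\int_{\gamma|[0,u]}\omega_0$. The curve $(-s(u))\circ\gamma(u)$ is tangent to $HX$ and has the same $g_H$-length. Hence $x\in E_R$.

The set $E_R$ contains $B(x_0,R)$ and is covered by at most $2e^R+3$ translates of $B(x_0,R+1)$. This gives the assertion on invariant forms. Finally, $B(x_0,R)\times[1,2]\subset\{d<2R+1\}$, so Bishop's inequality on $Y$ bounds the $dv_\cL$-volume of $B(x_0,R)$ by $Ce^{CR}$.
\end{proof}

\section{$L^2$ estimates and peak functions}

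Throughout this section we make the following assumption.

\begin{ass}\label{as2}
$Y$ is a connected complex manifold of dimension $n+1$ that carries a complete K\"ahler metric, $\rho$ is a smooth plurisubharmonic function on $Y$, and $dV$ is a smooth volume form with $\Ric(dV)\geq-C_0\,\ddb\rho$, $C_0\geq0$.
\end{ass}

\subsection{A weighted estimate}

For $t\geq C_0+1$ put $\|u\|_t^2=\int_Y|u|^2e^{-t\rho}dV$. Let $\mathcal H_t$ be the space of holomorphic functions of finite norm, and let $P_t$ be the orthogonal projection onto it. Where $\rho$ is strictly plurisubharmonic, we measure $(0,1)$-forms with the metric $\ddb\rho$.

Functions are $(n+1,0)$-forms with values in $K_Y^{-1}$. The metric $e^{-t\rho}dV$ on this bundle has curvature at least $(t-C_0)\ddb\rho$. Demailly's theorem \cite[Th\'eor\`eme 4.1]{Dem82} therefore gives
\begin{equation}\label{e-dem}
\|(I-P_t)u\|_t\leq(t-C_0)^{-1/2}\|\db u\|_t ,
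\end{equation}
whenever $\|u\|_t<\infty$ and $\db u$ is square integrable and supported where $\rho$ is strictly plurisubharmonic.

The next lemma is an estimate of Agmon type; compare \cite{Del98,MM15,BDS}. Its proof uses only \eqref{e-dem}.

\begin{lemma}\label{l-agmon}
Let $\rho$ be strictly plurisubharmonic on $Y$. Let $\psi$ be a bounded, locally Lipschitz real function with $|\db\psi|\leq\frac14(t-C_0)^{1/2}$. Then
\[
\|e^\psi(I-P_t)u\|_t\leq2\|e^\psi\db u\|_t,\qquad u\in\cC_c^\infty(Y).
\]
\end{lemma}

\begin{proof}
For $\theta\in[0,1]$ let $P^\theta$ be the orthogonal projection onto the closed subspace $e^{-\theta\psi}\mathcal H_t$. It is norm continuous in $\theta$, and $P^0=P_t$. An element $g$ of this subspace satisfies $\db g=-\theta g\,\db\psi$, so \eqref{e-dem} gives $\|(I-P_t)P^\theta\|\leq\frac14$. For orthogonal projections $P,P'$ with $\|(I-P)P'\|<1$, the norm $\|P-P'\|$ equals either $\|(I-P)P'\|$ or $1$ \cite[Theorem I.6.34]{Kat}. By continuity, $\|P_t-P^1\|\leq\frac14$.

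Let $v=(I-P_t)u$. Then $e^\psi v$ is orthogonal to $e^{-\psi}\mathcal H_t$, and so $\|P_t(e^\psi v)\|_t\leq\frac14\|e^\psi v\|_t$. Since $\db v=\db u$, \eqref{e-dem} also gives
\[
\|(I-P_t)(e^\psi v)\|_t\leq\|e^\psi\db u\|_t+\tfrac14\|e^\psi v\|_t.
\]
Adding the two inequalities proves the lemma.
\end{proof}

\subsection{Peak functions}

Suppose that $\rho(p)=0$, $d\rho(p)\neq0$, and $\rho$ is strictly plurisubharmonic at $p$. We use the notation of Section \ref{s-model} for this $\rho$, and fix balls $U_0\Subset U_1\Subset U$ centred at $p$.

\begin{prop}\label{p-peak}
For large $t$ and for $\zeta\in D$ near $p$ there is a holomorphic function $\sigma=\sigma_{t,\zeta}$ on $Y$ such that
\begin{equation}\label{e-peak}
\int_{U_1}|\sigma-e^{-t\Psi(\cdot,\zeta)}|^2e^{-t\rho}dV+\int_{Y\setminus U_0}|\sigma|^2e^{-t\rho}dV\leq Ce^{-ct},
\end{equation}
uniformly in $\zeta$. Suppose in addition that $\ddb\rho\geq\omega$ for a K\"ahler metric $\omega$, and let $d$ be the $\omega$-distance from $p$. Then for every $N\geq0$ and $t\geq t_N$, \eqref{e-peak} remains true with $dV$ replaced by $e^{2Nd}dV$ and with $C$ depending on $N$.
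\end{prop}

\begin{proof}
Take $\tilde\chi\in\cC^\infty_c(U)$ with $\tilde\chi=1$ on $U_1$. Put $u=\tilde\chi e^{-t\Psi(\cdot,\zeta)}$ and $\sigma=P_tu$. For $\zeta$ near $p$, \eqref{e-convex} gives
\[
|u|^2e^{-t\rho}\leq Ce^{-ct}\ \text{ outside }U_0,\qquad |\db u|^2e^{-t\rho}\leq Ce^{-ct}\ \text{ on }Y.
\]
Now \eqref{e-peak} follows from \eqref{e-dem}. For the second assertion, apply Lemma \ref{l-agmon} to $\psi=\min(Nd,j)$ with $t\geq C_0+1+16N^2$, and let $j\to\infty$.
\end{proof}

\section{Szeg\H{o} kernel asymptotics}

\subsection{A necessary and sufficient condition}

In this subsection $X$ is any real hypersurface, $dv$ is any smooth positive volume form, and $p$ is a strictly pseudoconvex point. We keep the notation of Section \ref{s-model}.

\begin{thm}\label{t-crit}
Let $f$ be a smooth CR function without zeros on a neighbourhood of $p$ in $D$. Let $\chi$ be a cut-off function supported in that neighbourhood and equal to $1$ near $p$. The following are equivalent.
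\begin{enumerate}
\item[(i)] The point $p$ is regular.
\item[(ii)] $\|(I-S)(\chi fe^{-t\Psi(\cdot,\zeta)})\|=O(t^{-\infty})$ as $t\to\infty$, uniformly for $\zeta\in D$ near $p$.
\item[(iii)] There is a neighbourhood $D_0$ of $p$ such that, for every $m\in\mathbb N$,
\[
\|(I-S)u\|\leq C\|\db_bu\|+C_m\|u\|_{-m},\qquad u\in\cC_c^\infty(D_0).
\]
\end{enumerate}
Furthermore, $S(x,y)$ is smooth near $(p',p)$ if $p\neq p'$ are regular.
\end{thm}

\begin{proof}
By \eqref{e-convex}, a change of $\chi$ changes the function in (ii) by $O(e^{-ct})$ for $\zeta$ near $p$. So (ii) does not depend on $\chi$.

(i)$\Rightarrow$(ii). Take $\supp\chi$ so small that $S-S_\Omega$ is smooth near $\supp\chi\times\supp\chi$. For $u=\chi fe^{-t\Psi(\cdot,\zeta)}$ we have
\[
\|(I-S)u\|^2=\|(I-S_\Omega)u\|^2_{L^2(\partial\Omega)}+\big((S_\Omega-S)u\,\big|\,u\big).
\]
The first term is at most $C\|\db_bu\|^2=O(e^{-ct})$. The second is $O(t^{-\infty})$ by integration by parts, because $\re\Psi\geq0$ on $D\times D$ and $d_z\Psi$ does not vanish on $TX$ near $(p,p)$.

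(ii)$\Rightarrow$(iii). For $t\geq0$ put $R_t(\zeta)=(I-S)(\chi fe^{-t\Psi(\cdot,\zeta)})\in L^2(X)$. Since $\re\Psi\geq0$, we have $\|\partial_\zeta^\alpha R_t\|\leq C_\alpha(1+t)^{|\alpha|}$. Apply the interpolation inequality $\|F\|_{\cC^k}^2\leq C_k\|F\|_{\cC^0}\|F\|_{\cC^{2k}}$ to $F=(R_t\,|\,v)$ with $\|v\|=1$. By (ii), there is a neighbourhood $D_1$ of $p$ on which
\begin{equation}\label{e-Rt}
\|\partial_\zeta^\alpha R_t(\zeta)\|=O(t^{-\infty})\quad\text{for all }\alpha.
\end{equation}
Choose a neighbourhood $D_0\Subset D_1$ of $p$ with $\chi=1$ near $\overline{D_0}$. Let $u\in\cC_c^\infty(D_0)$ and $h=u/f$. Theorems \ref{t-bs} and \ref{t-leray} give
\[
h-\mathcal Ch=(I-\mathcal C)(I-S_\Omega)h=(I-\mathcal C)E(f^{-1}\db_bu).
\]
Hence
\begin{equation}\label{e-uC}
\|u-\chi f\,\mathcal Ch\|\leq C\|\db_bu\|.
\end{equation}

Fix $o\in\Omega$. For $0<\varepsilon\leq\frac12$ and $z\in\partial\Omega$ put $h_\varepsilon(z)=\mathcal Ch((1-\varepsilon)z+\varepsilon o)$. Then $h_\varepsilon\to\mathcal Ch$ in $L^2(\partial\Omega)$ as $\varepsilon\to0$. The function $\Psi$ is affine in $z$, and $\re\Psi(o,\zeta)\geq c$. From $A^{-n-1}=\frac1{n!}\int_0^\infty t^ne^{-tA}dt$, valid for $\re A>0$, we get
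\[
(I-S)(\chi fh_\varepsilon)=\frac1{n!}\int_0^\infty t^n\int_{D_0}R_{(1-\varepsilon)t}(\zeta)\,e^{-t\varepsilon\Psi(o,\zeta)}h(\zeta)\,d\mu(\zeta)\,dt.
\]
By \eqref{e-Rt}, every $\zeta$-derivative of $R_{(1-\varepsilon)t}\,e^{-t\varepsilon\Psi(o,\cdot)}$ is $O(t^{-\infty})$ on $D_1$, uniformly in $\varepsilon$. So the inner integral has norm at most $C_m(1+t)^{-n-2}\|h\|_{-m}$. Letting $\varepsilon\to0$ gives $\|(I-S)(\chi f\,\mathcal Ch)\|\leq C_m\|u\|_{-m}$. Together with \eqref{e-uC} this proves (iii).

(iii)$\Rightarrow$(i). We may assume $D_0\Subset D$. Take real $\chi_0,\chi_1\in\cC_c^\infty(D_0)$ with $\chi_0=1$ near $p$ and $\chi_1=1$ near $\supp\chi_0$. Put
\[
F=\chi_1S_\Omega\chi_0,\qquad K=\chi_0E(\db_b\chi_1),
\]
and regard these as operators on $X$. The kernel of $K$ is smooth and compactly supported. Since $S$ takes values in CR functions,
\[
\chi_0S-F^*S=\chi_0(I-S_\Omega)\chi_1S=\chi_0E\db_b\chi_1S=KS.
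\]
Taking adjoints, we find $S\chi_0=SG$, where $G=F+K^*$.

The operator $\db_bF=(\db_b\chi_1)S_\Omega\chi_0$ is smoothing, and $F$ is bounded on each Sobolev space. By (iii), $R=(I-S)G$ therefore extends continuously from $H^{-m}_{\rm comp}(X)$ to $L^2(X)$ for every $m$. Consequently $R^*$ maps $L^2(X)$ continuously to $\cC^\infty(X)$.

Make the same construction at a point $p'$ satisfying (iii), and mark its objects with a prime. Then
\[
\chi_0'S\chi_0=G'^*SG=G'^*G-R'^*R\equiv F'^*F.
\]
For $p'=p$ and the same choices, the right side is $\chi_0S_\Omega\chi_1^2S_\Omega\chi_0\equiv\chi_0S_\Omega\chi_0$. This proves (i). For $p'\neq p$ we choose $\chi_1$ and $\chi_1'$ with disjoint supports. Then $F'^*F=0$, which proves the last assertion.
\end{proof}

Without its last term, (iii) is a local closed range property in the sense of \cite{HM17}.

\begin{cor}\label{c-bounded}
Let $\chi\in\cC_c^\infty(D)$ equal $1$ near $p$. Suppose that for large $t$ there are bounded smooth CR functions $\sigma_{t,\zeta}$ on $X$ with
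\begin{equation}\label{e-unif}
\sup_X|\sigma_{t,\zeta}-\chi e^{-t\Psi(\cdot,\zeta)}|=O(t^{-\infty}),
\end{equation}
uniformly for $\zeta\in D$ near $p$. Then, for every $dv$, conditions (a), (b) and (c) of Theorem \ref{t-main} are equivalent at $p$.
\end{cor}

\begin{proof}
The implication (a)$\Rightarrow$(b) is Theorem \ref{t-bs}.

Assume (b). Since $d_y\varphi\neq0$ near $(p,p)$, the function $Su$ is smooth near $p$ for every test function $u$ supported near $p$. For $y\neq p$ close to $p$, $S(p,y)$ is a smooth function of $y$, asymptotic to $n!\,a_0(p,p)(-i\varphi(p,y))^{-n-1}$ as $y\to p$. It is not identically zero, so $Su(p)\neq0$ for some $u$. This gives (c).

Assume (c). Let $f\in H^2(X)$ be smooth near $p$ with $f(p)\neq0$. Condition \eqref{e-unif} does not depend on $\chi$, so we may suppose that $f$ is smooth and has no zeros near $\supp\chi$. Then $f\sigma_{t,\zeta}\in H^2(X)$, and
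\[
\|f\sigma_{t,\zeta}-\chi fe^{-t\Psi(\cdot,\zeta)}\|\leq\|f\|\cdot O(t^{-\infty}).
\]
Theorem \ref{t-crit} gives (a).
\end{proof}

\subsection{Szeg\H{o} kernel asymptotic expansions}

Each proof below restricts the functions $\sigma$ of Proposition \ref{p-peak} to $X=\{\rho=0\}$ by a mean value inequality. We fix some common notation. Choose a ball $U'$ centred at $p$ with $U_0\Subset U'\Subset U_1$, and $\chi\in\cC_c^\infty(D)$ with $\chi=1$ on $X\cap U'$. Put
\[
g=\sigma-e^{-t\Psi(\cdot,\zeta)}\ \text{ near points of }X\cap U',\qquad g=\sigma\ \text{ near points of }X\setminus U'.
\]
We always apply the mean value inequality to $g$ on sets that shrink to their centre as $t\to\infty$. For large $t$ these sets lie in $U_1$ in the first case and in $Y\setminus U_0$ in the second. Thus $g$ is holomorphic on them and is controlled by \eqref{e-peak}. On $X$, the function $\sigma-\chi e^{-t\Psi(\cdot,\zeta)}$ differs from $g$ by a function supported in $\supp\chi$ and bounded by $Ce^{-ct}$. It therefore suffices to estimate $g$ on $X$.

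\begin{proof}[Proof of Theorem \ref{t-level}]
Assumption \ref{as2} holds with $dV$ the volume form of $\omega$. Fix $p\in X$. We may assume that $d$ is the distance from $p$ and that $|d\rho|\leq C_1e^{C_1d}$. For $x\in X$ put $\delta=t^{-1}e^{-C_1d(x)}$, and let $B$ be the ball in $Y$ with centre $x$ and radius $\delta$. Then $|t\rho|\leq C$ on $B$.

The function $|g|$ is subharmonic on $B$, the Ricci curvature is bounded below, and $\delta\leq1$. The Li--Schoen mean value inequality \cite[Theorem 1.2]{LS84} gives
\[
|g(x)|^2\leq\frac C{\vol B}\int_B|g|^2dV\leq\frac{Ce^{-2Nd(x)}}{\vol B}\int_B|g|^2e^{2Nd}e^{-t\rho}dV,
\]
where the last constant may depend on $N$. The ball with centre $x$ and radius $d(x)+1$ contains the unit ball about $p$. By the Bishop--Gromov inequality, $\vol B\geq c\,\delta^{2n+2}e^{-Cd(x)}$. Proposition \ref{p-peak} now yields
\[
|g(x)|\leq C_Nt^{n+1}e^{-ct}e^{(C_2-N)d(x)},\qquad x\in X,\ t\geq t_N,
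\]
with $C_2$ independent of $N$.

Taking $N=C_2$ gives \eqref{e-unif}. Part (1) of Theorem \ref{t-main} then follows from Corollary \ref{c-bounded} and the last assertion of Theorem \ref{t-crit}.

If $dv$ has at most exponential growth, choose $N$ with $\int_Xe^{2(C_2-N)d}dv<\infty$. Then $\sigma|_X\in H^2(X)$, and condition (ii) of Theorem \ref{t-crit} holds with $f=1$. So $p$ is regular.
\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem \ref{t-main}]
By Lemma \ref{l-cyl}, Theorem \ref{t-level} applies to the cylinder $Y=X\times(0,\infty)$, and \eqref{e-growth} implies the growth condition of that theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-berg}]
Let $X$ be the unit circle bundle of $L^*$, with $dv=dv_M\,d\theta$. It satisfies the hypotheses of Theorem \ref{t-main}. The square integrable holomorphic sections of $L^k$ form the $k$-th Fourier component of $H^2(X)$.

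If $B_k(z)\neq0$ for some $k$, there is no base point over a neighbourhood of $z$. If $dv_M$ grows at most exponentially, then \eqref{e-growth} holds. In both cases, over a neighbourhood of $z$, the Szeg\H{o} kernel has the singularity of the compact case near the diagonal and is smooth elsewhere. These are the only properties used in the stationary phase argument of \cite{Zel98}, which gives the expansion of $B_k$. The converse follows from $b_0>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-weak}]
We use the cylinder $Y$ and the function $\rho$ of Section \ref{s-cyl}. By \eqref{e-cyl}, $\rho$ is plurisubharmonic, and strictly so over strictly pseudoconvex points. The K\"ahler form $\Theta+\ddb\rho$ is complete, by the argument of Lemma \ref{l-cyl}. For $dV=dv_0\,d\tau$ we have $\Ric(dV)=\Ric(dv_0)\geq-C\,\ddb\rho$. So Assumption \ref{as2} holds.

For $x\in X$, the map $\alpha+i\beta\mapsto(\alpha\circ x,1+\beta)$ is holomorphic. Hence
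\[
|g(x)|^2\leq\frac{t^2}\pi\int_{|\alpha+i\beta|<1/t}|g(\alpha\circ x,1+\beta)|^2\,d\alpha\,d\beta,
\]
and $|t\rho|\leq C$ on this disc. Integrate over $X\cap U'$ and over $X\setminus U'$. The invariance of $dv_0$ and \eqref{e-peak} give $\int_X|g|^2dv_0\leq Cte^{-ct}$. Since $dv\leq dv_0$, condition (ii) of Theorem \ref{t-crit} holds with $f=1$.
\end{proof}

\subsection{Coverings}

\begin{proof}[Proof of Theorem \ref{t-cover}]
Since $n\geq2$, $X_0$ is a real hypersurface in a complex manifold \cite{Ohs84}, and its pseudoconvex side can be filled in \cite{Ros65,Gra62}. Thus there are a normal Stein space $V$, a smooth strictly plurisubharmonic function $\rho_0$ on $V$, and $\varepsilon>0$ with the following properties: $X_0=\{\rho_0=0\}$, the set $\{\rho_0\leq\varepsilon\}$ is compact, $V$ has finitely many singular points $q_j$, all in $\{\rho_0<0\}$, and $d\rho_0\neq0$ on $\{0\leq\rho_0\leq\varepsilon\}$.

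Let $W=\{\rho_0<\varepsilon\}\setminus\{q_j\}_j$. Take local embeddings $z^{(j)}$ centred at $q_j$, and cut-off functions $\chi_j\geq0$ equal to $1$ near $q_j$ and supported in $\{\rho_0<0,\ |z^{(j)}|<1\}$. For small $\delta>0$,
\[
\rho_1=\rho_0+\delta\sum_j\chi_j\log|z^{(j)}|^2:W\to(-\infty,\varepsilon)
\]
is proper and strictly plurisubharmonic, and its zero set is $X_0$. The K\"ahler metric $-\ddb\log(\varepsilon-\rho_1)$ is complete, because the proper function $\log(\varepsilon-\rho_1)$ is Lipschitz for it.

By Cartan's Theorem A, finitely many sections $\xi_l$ of the coherent sheaf $\mathcal Hom(\Omega_V^{n+1},\mathcal O_V)$ generate $K_W^{-1}$. Writing $\xi_l$ also for their local coefficients, we obtain a global volume form $dV=(\sum_l|\xi_l|^2)^{-1}d\lambda$ on $W$ with $\Ric(dV)\geq0$.

Perturb $\rho_1$ on $\{\rho_1<0\}$ to a strictly plurisubharmonic Morse function. The critical points of its negative have index at least $n+1\geq3$. Hence $W$ is obtained from a collar of $X_0$ by attaching cells of dimension at least $3$, and $\pi_1(X_0)\to\pi_1(W)$ is an isomorphism. So $\pi$ extends to a covering $Y\to W$. We lift $\rho_1$, $dV$ and the metric to $Y$, and call the lifted function $\rho$. Then Assumption \ref{as2} holds and $X=\{\rho=0\}$.

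Cover $X_0$ by finitely many coordinate balls of $W$ and lift them to $Y$. The Euclidean mean value inequality gives
\[
|g(x)|^2\leq Ct^{2n+2}\int_{B_Y(x,1/t)}|g|^2e^{-t\rho}dV,
\]
with $C$ independent of $x\in X$. By \eqref{e-peak} this implies \eqref{e-unif}, and hence part (1). Integrating in $x$ gives $\int_X|g|^2\pi^*dv_0\leq Ct^{2n+2}e^{-ct}$. So condition (ii) of Theorem \ref{t-crit} holds with $f=1$ when $dv\leq\pi^*dv_0$.
\end{proof}

\section{Examples}

Let $\phi$ be a smooth plurisubharmonic function on a complex manifold $M$. Let $X_\phi=M\times\R$ have the CR structure given by the formulas of Section \ref{s-cyl}. The function $w=s+i\phi$ is CR. Let $dv=dA\,ds$, where $dA$ is a volume form on $M$. The Fourier transform in $s$ of $u\in H^2(X_\phi)$ has the form $e^{-t\phi}g_t$, where for almost every $t\in\R$
\begin{equation}\label{e-fourier}
g_t\text{ is holomorphic on }M,\qquad\int_M|g_t|^2e^{-2t\phi}dA<\infty.
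\end{equation}

\begin{exam}
Let $M\subset\C^n$ be a pseudoconvex domain and $dA=d\lambda$. Then $M$ carries a complete K\"ahler metric and $\Ric(dv)=0$. By Theorem \ref{t-weak}, every strictly pseudoconvex point of $X_\phi$ is regular. So the bounds on the Ricci curvature and on the eigenvalues in \cite[Corollary 5.1]{HMW} are not needed.

For an example without symmetry, let $\rho$ be a real polynomial on $\C^{n+1}$ with $\ddb\rho\geq c\,\ddb|z|^2$ and with $0$ as a regular value. The surface measure of $\{\rho=0\}$ has polynomial growth. By Theorem \ref{t-level}, every point is regular for this measure.
\end{exam}

\begin{exam}[The growth rate]\label{ex-growth}
Let $M$ be the unit disc and $\phi=-\log(1-|z|^2)$. Then $d\omega_0$ is the Poincar\'e metric, and $X_\phi$ satisfies the hypotheses of Theorem \ref{t-main}. Let $d_M$ be the Poincar\'e distance from $0$. Let $\beta$ be smooth, nondecreasing and constant near $0$, with $\beta(R)/R\to\infty$. Put $dv=e^{\beta(d_M)}dv_\cL$.

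For every $t$, the weight in \eqref{e-fourier} exceeds $c_t(1-|z|)^{-1}$. The circular means of $|g_t|^2$ are nondecreasing, so $g_t=0$. Thus $S=0$. On the other hand, with $x_0=(0,0)$ we have $\int_{E_R}dv\leq Ce^{\beta(R)+CR}$. For suitable $\beta$ this is $O(\Lambda(R))$ for any prescribed $\Lambda$ with $R^{-1}\log\Lambda(R)\to\infty$.
\end{exam}

\begin{exam}[The Ricci bound and completeness]\label{ex-ricci}
We adapt Myrberg's classical two-sheeted surfaces. Let $k:[0,\infty)\to[0,\infty)$ be nondecreasing and unbounded, and let $\varepsilon_m$ decrease to $0$. For each integer $m\geq m_0$, choose at least $cm\varepsilon_m^{-2}$ disjoint discs of radius $\varepsilon_m$ in the annulus $m<|z|<m+1$. Denote all these discs by $\{|z-q_j|<\delta_j\}$. Let $z:M\to\C$ be the double cover branched exactly over the points $q_j$, and let $\iota$ be its involution.

Over the $j$-th disc use the coordinate $\xi$ with $z=q_j+\delta_j\xi^2$, and put
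\[
\phi=|z|^2+\eta\,\delta_j^2\,\vartheta(\xi)|\xi|^2.
\]
Here $\vartheta\geq0$ is a fixed radial cut-off function in the unit disc, equal to $1$ near $0$, and $\eta>0$ is small and fixed. Elsewhere put $\phi=|z|^2$. Then $\ddb\phi$ is positive and at least $\frac12\ddb|z|^2$, so the Levi metric of $X_\phi$ is complete.

Over the $j$-th disc the metric of $M$ is $\delta_j^2$ times a fixed metric, and elsewhere it is flat. Its curvature over the $m$-th annulus is therefore at least $-C\varepsilon_m^{-2}$. If $\varepsilon_m$ decreases slowly enough and $m_0$ is large, then
\[
\Ric_\cL\geq-k(\operatorname{dist}(\cdot,x_0))\,d\omega_0.
\]
Take $dv=dv_\cL$. The area of $\{|z|<R\}$ is $O(R^2)$, and $|d\phi|\leq C(1+|z|)$. So on $B(x_0,R)$ we have $|z|\leq C(1+R)$ and $|s|\leq C(1+R)^2$, and \eqref{e-growth} holds. There are no base points, because $(w+i)^{-2}\in H^2(X_\phi)$.

Let $g_t$ be as in \eqref{e-fourier}. Then $G=(g_t-g_t\circ\iota)^2$ is an entire function of $z$ that vanishes at every $q_j$. Since $\phi-|z|^2$ is bounded, $\int_\C|G|e^{-2t|z|^2}d\lambda<\infty$, and hence $|G|\leq Ce^{C|z|^2}$. But $R^{-2}\#\{j;\,|q_j|<R\}\to\infty$, so $G=0$ by Jensen's formula. Thus all elements of $H^2(X_\phi)$ are $\iota$-invariant, and $S(\iota x,y)=S(x,y)$.

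Suppose that $p\neq\iota p$ is regular. Then $\iota p$ is regular too. By Theorem \ref{t-crit}, $S$ is smooth near $(\iota p,p)$, hence near $(p,p)$, which contradicts \eqref{e-exp}. The set of regular points is open, so it is empty.

Now remove the ramification points from $M$, use the weight $|z|^2$, and keep the same $dv$. Then $\Ric_\cL=0$, but the Levi metric is incomplete. The functions $g_t$ are square integrable near the removed points for a smooth area form on $M$, so they extend holomorphically. As before, \eqref{e-growth} holds and there are neither base points nor regular points.

Finally, Rossi's CR structure on $S^3$ is a double cover of an embeddable one, and all its CR functions are even \cite{Ros65,Bur79}. For an even volume form the same argument shows that no point is regular. So Theorem \ref{t-cover} fails in dimension three.
\end{exam}

\begin{exam}[A proper set of base points]\label{ex-base}
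Let $M=\C^2$ and $\phi=|z|^2$. Put
\[
dA=\frac{d\lambda}{|z_1|^2+\delta(z_2)},\qquad\delta(z_2)=\exp(-e^{|z_2|^4}).
\]
Taking circular means in $z_1$ in \eqref{e-fourier} gives $\int_\C|g_t(0,z_2)|^2e^{|z_2|^4-2t|z_2|^2}d\lambda<\infty$. Hence $g_t(0,\cdot)=0$. After smoothing in $s$, we see that every point with $z_1=0$ is a base point. On the other hand, $z_1(w+i)^{-2}\in H^2(X_\phi)$. By Theorem \ref{t-main}, the regular set is exactly $\{z_1\neq0\}$.
\end{exam}

\begin{exam}[Bounded torsion does not suffice]\label{ex-torsion}
Let $M=\{z\in\C^n;\ x_1:=\re z_1>0\}$ and $\phi=|z|^2$. Give $X_\phi$ the contact form $\theta=x_1^{-2}\omega_0$. The Heisenberg dilations and the Heisenberg translations by elements with $x_1=0$ generate a group that acts transitively and preserves $\theta$. So the Levi metric of $\theta$ is complete, its volume grows at most exponentially, and the Tanaka--Webster curvature and torsion are bounded with all covariant derivatives.

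The volume form of $\theta$ is a constant times $x_1^{-2n-2}d\lambda\,ds$. Let $g_t$ be as in \eqref{e-fourier}. For every compact $K\subset\C^n$, the Cauchy--Schwarz inequality gives
\[
\varepsilon^{-1}\int_{K\cap\{0<x_1<\varepsilon\}}|g_t|\,d\lambda\longrightarrow0\quad\text{as }\varepsilon\to0.
\]
Using cut-off functions of $x_1/\varepsilon$, we see that the extension of $g_t$ by zero is holomorphic on $\C^n$. Hence $g_t=0$ and $S=0$. A similar phenomenon for domains with a non-unimodular group of automorphisms appears in \cite{GHS}.
\end{exam}

\end{document}
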